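\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite}

\newcommand{\R}{\mathscr R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fJ}{\mathfrak J}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}

\numberwithin{equation}{section}

\title[Integral quivers via character kernels]{Integral quivers of $\R$-trivial semigroups via character kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\R$-trivial semigroup, semigroup ring, bound quiver}
\subjclass[2020]{20M25, 20M30, 16G20}

\begin{document}

\begin{abstract}
Steinberg recently proved that the integral semigroup ring of a connected $\R$-trivial semigroup is the path algebra of an explicit quiver modulo an admissible ideal. We give a short proof of this theorem, including the count of the arrows. The arrows between two vertices are obtained from the intersection of two character kernels modulo their product, and this quotient is computed by multiplying out a spanning set.
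\end{abstract}
\maketitle

\section{Introduction}

Interest in the algebras of $\R$-trivial semigroups owes much to probability. The random walks on hyperplane arrangements of Bidigare, Hanlon and Rockmore~\cite{BHR} were extended to left regular bands by Brown~\cite{Brown}, and then to $\R$-trivial monoids by Ayyer, Schilling, Steinberg and Thi\'ery~\cite{ASST}.

Over a field, the quivers of these algebras were found by Saliola~\cite{Saliola} for left regular bands, by Denton, Hivert, Schilling and Thi\'ery~\cite{DHST} for $\mathscr J$-trivial monoids, and by Margolis and Steinberg~\cite{MS} for all $\R$-trivial monoids. The field plays no role in the answers. Steinberg showed that the relations can also be chosen independently of the field, by giving bound quiver presentations over $\ZZ$, first for connected bands~\cite{bands} and then for connected $\R$-trivial semigroups~\cite{St}. The purpose of this note is to give a simpler proof of the latter result, which is Theorem~\ref{t:main} below.

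The ring $\ZZ S$ has a character $\chi_X$ for each vertex $X$ of the quiver, and the kernels $K_X$ of these characters intersect in a nilpotent ideal $\fJ$. The difficulty is to show that each Peirce component $e_Y(\fJ/\fJ^2)e_X$ is free abelian of the right rank. In~\cite{St} this is done by constructing bases of $\ZZ S$ and $\fJ$ adapted to the idempotents $e_X$. Then, in each of three cases, a spanning set is extracted and shown to be independent by means of derivations. Derivations are also the tool of~\cite{MS}.

We work instead with $(K_Y\cap K_X)/K_YK_X$. This group is unchanged when it is cut down on the left and right by any idempotents on which $\chi_Y$ and $\chi_X$, respectively, take the value $1$. Cutting down by $e_Y,e_X$ gives the Peirce component. Cutting down by idempotents $f_Y,f_X$ of the semigroup turns the obvious spanning set of $K_YK_X$ into exactly the relations that define the quiver. This gives a presentation of the relevant group, so no independence argument is needed.

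The quotient itself is classical: it is $\operatorname{Tor}_1^{\ZZ S}(\ZZ S/K_Y,\ZZ S/K_X)$~\cite[Exercise~3.1.3]{Weibel}, and the link between $\operatorname{Tor}_1$ and arrows is recorded in~\cite[Theorem~4.2]{bands}. We use no homological algebra, however. The exchange of idempotents rests on the same identity as~\cite[Lemma~5.3]{St}, and a related reduction by an idempotent of the monoid is used over fields in~\cite[Section~5]{MS2}.

Sections~2--4 contain known facts about $\R$-trivial semigroups, their rings and bound quivers. We give short proofs of all of them, except for the lifting of idempotents modulo a nilpotent ideal, so that nothing depends on~\cite{St} or~\cite{bands}. The new argument is in Section~5.

\section{$\R$-trivial semigroups}

Throughout, $S$ is a finite nonempty \emph{$\R$-trivial} semigroup. This means that the relation $s\leq_{\R}t\iff sS^1\subseteq tS^1$ is a partial order, where $S^1$ is $S$ with an identity adjoined. Write $s^\omega$ for the idempotent power of $s$, and put $c(s)=Ss^\omega$. Let $\Lambda(S)=\{c(s)\mid s\in S\}$, ordered by inclusion, and choose for each $X\in\Lambda(S)$ an idempotent $f_X\in S$ with $Sf_X=X$.

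For $s,t\in S$, put $\chi_s(t)=1$ if $st=s$, and $\chi_s(t)=0$ otherwise. We abbreviate $\chi_{f_X}$ to $\chi_X$. The next lemma is standard; compare~\cite{Schocker} and~\cite[Section~2]{St}.

\begin{Lemma}\label{l:char}
Let $s,t,u\in S$.
\begin{enumerate}
\item $\chi_s(tu)=\chi_s(t)\chi_s(u)$.
\item If $e\in S$ is idempotent, then $\chi_e(t)=1$ if and only if $Se\subseteq c(t)$. In particular, $\chi_X(t)=1$ if and only if $c(t)\geq X$.
\item If $s\in sS$, then $\chi_s=\chi_X$ for some $X\in\Lambda(S)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $stu=s$, then $s\leq_{\R}st\leq_{\R}s$, so $st=s$ and hence $su=s$. The converse is clear, and (1) follows. By (1), $\chi_e(t)=\chi_e(t^\omega)$, and $et^\omega=e$ is equivalent to $Se\subseteq St^\omega$. This gives (2).

For (3), let $e$ be the idempotent power of the product, in any order, of all elements of the nonempty set $T=\{t\in S\mid st=s\}$. Then $se=s$. Since $\chi_e(e)=1$, part (1) gives $\chi_e(t)=1$ for all $t\in T$. Conversely, $et=e$ implies $st=set=se=s$. Thus $\chi_s=\chi_e$, and this is $\chi_{Se}$ by (2).
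\end{proof}

Following~\cite{St}, we call $S$ \emph{connected} if two conditions hold. First, $s\in sS$ for every $s\in S$. Second, the equivalence relation $c(s)=c(t)$ is generated by those of its pairs $(s,t)$ for which some $y\in S$ satisfies $ys=s$ and $yt=t$.

\section{The semigroup ring}

Put $A=\ZZ S$, and extend each $\chi_s$ to a ring homomorphism $A\to\ZZ$. Let
\[K_X=\ker\chi_X,\qquad \tau=(\chi_X)_{X\in\Lambda(S)}\colon A\to\ZZ^{\Lambda(S)},\qquad \fJ=\ker\tau.\]
Part (1) of the next proposition goes back to Solomon~\cite{Solomon}, and part (2) to~\cite{AMSV,Schocker}. Part (3) is from~\cite[Theorem~3.4]{St}, where the criterion for a right identity is attributed to I.~Stein. Our proof that the right identity is two-sided follows~\cite[Proposition~3.3]{bands}.

\begin{Prop}\label{p:ring}
Suppose that $s\in sS$ for all $s\in S$.
\begin{enumerate}
\item The map $\tau$ is onto, and $\fJ$ is spanned by the elements $s-f_{c(s)}$.
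\item The ideal $\fJ$ is nilpotent.
\item If $S$ is connected, then $A$ has an identity.
\end{enumerate}
\end{Prop}
\begin{proof}
The matrix $(\chi_X(f_Y))$ is unitriangular by Lemma~\ref{l:char}(2), so the $\tau(f_Y)$ form a basis of $\ZZ^{\Lambda(S)}$. Since $\tau(s)=\tau(f_{c(s)})$, this proves (1).

List the $n$ elements of $S$ compatibly with $\leq_{\R}$. In this basis, right multiplication by $a\in A$ is triangular, with diagonal entries $\chi_s(a)$. Each of these entries is a coordinate of $\tau(a)$ by Lemma~\ref{l:char}(3). So $\fJ$ acts by strictly triangular matrices and $A\fJ^n=0$, proving (2).

For (3), choose $a$ with $\tau(a)=1$. Its matrix is unitriangular, so the $n$th power of $x\mapsto x-xa$ is zero. Hence $u=1-(1-a)^n$, which lies in $A$ once expanded, is a right identity with $\tau(u)=1$. The map $\lambda(x)=x-ux$ is then an idempotent endomorphism of the right module $A$, and its image $N$ lies in $\fJ$. By (1) and connectedness, $\fJ$ is spanned by differences $s-t\in\fJ$ with $s-t=y(s-t)$ for some $y\in S$. Thus $\fJ=A\fJ$, and
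\[N=\lambda(N)\subseteq\lambda(\fJ)=\lambda(A\fJ)=N\fJ.\]
Iterating gives $N\subseteq N\fJ^n=0$, so $u$ is also a left identity.
\end{proof}

From now on we assume only that $A$ has an identity. Then $s=s\cdot 1$ forces $s\in sS$, so (1) and (2) apply. In a unital ring, any finite family of orthogonal idempotents modulo a nilpotent ideal lifts to a family of orthogonal idempotents~\cite[Proposition~21.25 and Theorem~21.28]{Lam}. We may therefore fix orthogonal idempotents $e_X\in A$ whose images $\tau(e_X)=\delta_X$ are the standard basis of $\ZZ^{\Lambda(S)}$. Their sum is $1$, because $1-\sum_Xe_X$ is an idempotent in $\fJ$.

\section{Bound quivers over the integers}

Let $Q$ be a finite quiver and $k$ a commutative ring with identity. Paths in the path algebra $kQ$ are composed from right to left, and $J_k$ denotes the ideal spanned by the paths of positive length. As in~\cite{bands,St}, an ideal $I$ is \emph{admissible} if $J_k^m\subseteq I\subseteq J_k^2$ for some $m\geq2$ and $kQ/I$ is a projective $k$-module. Gabriel's usual argument~\cite[Chapter~II]{ASS} works over $\ZZ$, as noted in~\cite[Section~4]{bands}.

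\begin{Prop}\label{p:gabriel}
Let $Q$ be a quiver with vertex set $\Lambda(S)$. Suppose that, for all $X,Y$, the group $e_Y\fJ e_X/e_Y\fJ^2e_X$ is free abelian, with rank the number of arrows from $X$ to $Y$. Then $A\cong\ZZ Q/I$ with $I$ admissible. Moreover, for every $k$, the ideal $k\otimes I$ of $kQ$ is admissible and $kS\cong kQ/(k\otimes I)$.
\end{Prop}
\begin{proof}
Write $J=J_{\ZZ}$. Define a ring homomorphism $\psi\colon\ZZ Q\to A$ by sending the empty path at $X$ to $e_X$, and the arrows from $X$ to $Y$ to elements of $e_Y\fJ e_X$ that form a basis modulo $e_Y\fJ^2e_X$. Then $\psi(J)\subseteq\fJ$, so $I=\ker\psi$ contains a power of $J$. The $e_X$ give a basis of $A/\fJ$, and the arrows give a basis of $\fJ/\fJ^2$ by the Peirce decomposition. Hence $\psi$ induces an isomorphism $\ZZ Q/J^2\to A/\fJ^2$, and so $I\subseteq J^2$. Taking powers of $\fJ=\psi(J)+\fJ^2$ gives $\fJ^m=\psi(J^m)+\fJ^{m+1}$ for all $m\geq1$. Since $\fJ$ is nilpotent, $\psi$ is onto.

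As $A$ is free abelian, $I$ is admissible and $0\to I\to\ZZ Q\to A\to0$ splits over $\ZZ$. Thus $k\otimes I$ is an ideal of $kQ$ with quotient the free $k$-module $kS$, and $J^m\subseteq I\subseteq J^2$ gives $J_k^m\subseteq k\otimes I\subseteq J_k^2$.
\end{proof}

\section{The quiver of the semigroup ring}

Fix $X,Y\in\Lambda(S)$, not necessarily distinct, and consider the ideals
\[L=K_Y\cap K_X,\qquad P=K_YK_X\subseteq L.\]

\subsection{Changing idempotents}
We first pass from the lifted idempotents to idempotents of $S$.

\begin{Lemma}\label{l:exchange}
There is an isomorphism $e_Y\fJ e_X/e_Y\fJ^2e_X\cong f_YLf_X/f_YPf_X$.
\end{Lemma}
\begin{proof}
Let $p,q\in A$ be any idempotents with $\chi_Y(p)=1=\chi_X(q)$. Then $1-p\in K_Y$ and $1-q\in K_X$, so for $a\in L$ we have
\[a-paq=(1-p)a+pa(1-q)\in P.\]
Hence the natural map $pLq\to L/P$ is onto. Its kernel is $pLq\cap P=pPq$. Applying this to $(e_Y,e_X)$ and to $(f_Y,f_X)$ gives
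\[e_YLe_X/e_YPe_X\cong L/P\cong f_YLf_X/f_YPf_X.\]
Finally, $\tau(e_Ya)=\chi_Y(a)\delta_Y$ shows that $e_YK_Y=e_Y\fJ$, and likewise $K_Xe_X=\fJ e_X$. Therefore $e_YPe_X=e_Y\fJ^2e_X$. Since $\fJ\subseteq L\subseteq K_Y$, we also have $e_YLe_X=e_Y\fJ e_X$.
\end{proof}

\subsection{Generators and relations}
We recall the combinatorial data of~\cite{St}. The set $I_X=\{s\in S\mid c(s)\ngeq X\}$ is the zero set of $\chi_X$ on $S$, so it is an ideal or empty. Let $\sim_{X,Y}$ be the smallest equivalence relation on $f_YSf_X$ under which
\begin{enumerate}
\item $f_Ystf_X$ is equivalent to $f_Ysf_X$ whenever $s\in I_Y$ and $t\notin I_X$;
\item all elements of $I_YI_X\cap f_YSf_X=f_YI_YI_Xf_X$ are equivalent.
\end{enumerate}
Let $Z_{X,Y}$ be the set of equivalence classes that do not meet $I_YI_X$.

\begin{Lemma}\label{l:relations}
The group $f_YAf_X/f_YPf_X$ is free abelian on $Z_{X,Y}$.
\end{Lemma}
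\begin{proof}
The group $f_YAf_X$ is free on the set $f_YSf_X$. The ideal $K_Y$ is spanned by the elements $s-\chi_Y(s)1$ with $s\in S$, and similarly for $K_X$. Hence $f_YPf_X$ is spanned by the elements
\[
f_Y\bigl(s-\chi_Y(s)1\bigr)\bigl(t-\chi_X(t)1\bigr)f_X=
\begin{cases}
0, & s\notin I_Y,\\
f_Ystf_X-f_Ysf_X, & s\in I_Y,\ t\notin I_X,\\
f_Ystf_X, & s\in I_Y,\ t\in I_X,
\end{cases}
\]
where the first line holds because $\chi_Y(s)=1$ means $f_Ys=f_Y$. Factoring out these elements identifies the basis elements paired in (1) and kills those in (2). The result is the free abelian group on $Z_{X,Y}$.
\end{proof}

\subsection{The main theorem}
We can now prove the result of~\cite{St}.

\begin{Thm}[Steinberg]\label{t:main}
Let $S$ be a finite $\R$-trivial semigroup, and suppose that $S$ is connected or that $\ZZ S$ is unital. Let $Q(S)$ be the quiver on the vertex set $\Lambda(S)$ in which the number of arrows from $X$ to $Y$ is $|Z_{X,Y}|$ if $X$ and $Y$ are incomparable, and $|Z_{X,Y}|-1$ if they are comparable. Then there is an admissible ideal $I$ with $\ZZ S\cong\ZZ Q(S)/I$. For every commutative ring $k$, and in particular for every field, $k\otimes I$ is admissible and $kS\cong kQ(S)/(k\otimes I)$.
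\end{Thm}
\begin{proof}
By Proposition~\ref{p:ring}, $A$ is unital under either hypothesis. By Proposition~\ref{p:gabriel} and Lemma~\ref{l:exchange}, it suffices to show that $f_YLf_X/f_YPf_X$ is free abelian of the stated rank.

The group $f_YLf_X$ is the common kernel of $\chi_Y$ and $\chi_X$ on $f_YAf_X$. By Lemma~\ref{l:char}, $\chi_Y$ vanishes on $f_YAf_X$ unless $Y\leq X$, and $\chi_X$ vanishes there unless $X\leq Y$. If $X$ and $Y$ are incomparable, then $f_YLf_X=f_YAf_X$, and Lemma~\ref{l:relations} gives the result.

Otherwise, let $W=\min\{X,Y\}$. Then $f_YLf_X$ is the kernel of $\chi_W$ on $f_YAf_X$, and $\chi_W(f_Yf_X)=1$. By Lemma~\ref{l:relations}, $f_YLf_X/f_YPf_X$ is therefore the kernel of a surjection from a free abelian group of rank $|Z_{X,Y}|$ onto $\ZZ$. It is thus free of rank $|Z_{X,Y}|-1$.
\end{proof}

\begin{Rmk}
The proof also yields the explicit arrows found in~\cite{St}. From right to left, the isomorphism of Lemma~\ref{l:exchange} is induced by $a\mapsto e_Yae_X$. Let $T$ be a set of representatives of the classes in $Z_{X,Y}$. If $X$ and $Y$ are incomparable, the arrows may be taken to be the elements $e_Yte_X$ with $t\in T$. If they are comparable, the class of $t_1=f_Yf_X$ lies in $Z_{X,Y}$, since $\chi_W(t_1)=1$. Choosing $t_1\in T$, we may take the elements $e_Y(t-\chi_W(t)t_1)e_X$ with $t\in T\setminus\{t_1\}$.
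\end{Rmk}

\end{document}
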